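# Shortcutting Planar and Minor-Free Digraphs as Sparsely as Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $k\ge3$, every $n$-vertex digraph excluding a fixed minor has a $k$-transitive-closure spanner with $O(n\,\alpha_k(n))$ arcs. This matches the lower bound for a directed path, and it is new even for planar digraphs. Moreover, $\varepsilon n$ shortcuts reduce the diameter to $2\alpha(n)+O(1)$, which settles Chazelle's problem of extending tree shortcutting to planar graphs. The same method gives a reachability oracle with linear space and constant query time for every class of digraphs excluding a fixed minor.

## 1. Introduction

Write $u\leadsto v$ if the digraph $D$ has a directed path (*dipath*) from $u$ to $v$. Such a pair $(u,v)$ is a *shortcut*. A *$k$-transitive-closure spanner* ($k$-TC-spanner) is a set of shortcuts that contains a $u$–$v$ dipath with at most $k$ arcs whenever $u\leadsto v$. The *diameter* of a digraph is its largest finite distance. A digraph is *$K_h$-minor-free* if its underlying undirected graph is.

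The functions $\alpha_2(n)=\lceil\log n\rceil$, $\alpha_3(n)=\lceil\log\log n\rceil$, $\alpha_4(n)=\log^*n,\dots$ and the inverse Ackermann function $\alpha(n)$ are defined in Section 2.

### Previous results

**Paths and trees.** For fixed $k\geq 2$, the sparsest $k$-TC-spanner of a dipath has $\Theta(n\alpha_k(n))$ arcs, and the best diameter attainable with $O(n)$ shortcuts is $\Theta(\alpha(n))$ [Yao82, AS87]. The upper bounds extend to trees [Cha87, BTS94]. Solomon [Sol10] obtained $k$ hops and $O(n\alpha_k(n))$ edges on trees with a constant independent of $k$.

**Planar and minor-free digraphs.** Chazelle [Cha87] proposed extending tree shortcutting to planar graphs. Thorup [Tho95] showed that doubling the number of arcs of a planar digraph can reduce its diameter to $O(\alpha(n)\log^2n)$. For general digraphs no polylogarithmic bound holds [Hes03].

For minor-free digraphs, Bhattacharyya, Grigorescu, Jung, Raskhodnikova and Woodruff [BGJRW12] constructed $k$-TC-spanners of size $O(n\log n\cdot\alpha_k(n))$. For $k=2$ their bound is tight, as the directed square grid shows [BBG+14]. To my knowledge, neither their bound for $k\ge 3$ nor Thorup's bound has been improved for planar digraphs.

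**Reachability oracles.** For planar digraphs, Thorup [Tho04] obtained constant query time with $O(n\log n)$ words. Holm, Rotenberg and Thorup [HRT15] reduced the space to $O(n)$. For $K_h$-minor-free digraphs, Karczmarz and Zheng [KZ25] obtained constant query time with $n^{2-\Theta(1/h)}$ space. Near-linear space with polylogarithmic query time is implicit in [BGJRW12].

### New results

Let $D$ be a $K_h$-minor-free digraph with $n\ge4$ vertices.

**Theorem 1.** For every $k\ge3$, $D$ has a $k$-TC-spanner with $O_h(n\alpha_k(n))$ arcs. The constant does not depend on $k$.

**Theorem 2.** For every $\varepsilon>0$, one can add at most $\varepsilon n$ shortcuts to $D$ so that its diameter becomes at most $2\alpha(n)+O_{h,\varepsilon}(1)$.

**Theorem 3.** On a word RAM with $\Theta(\log n)$-bit words, $D$ has a reachability oracle with $O_h(n)$ words and $O_h(1)$ worst-case query time.

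The lower bounds for a dipath show that Theorem 1 is tight for every fixed $k\ge3$, and that Theorem 2 is tight up to a constant factor. Together with the known case $k=2$, this determines the tradeoff for planar digraphs and for $K_h$-minor-free digraphs with $h\ge5$:

| Quantity | Previous upper bound | Tight bound |
|---|---|---|
| Size, $k=2$ | $O(n\log^2n)$ | $\Theta(n\log^2n)$, known |
| Size, $k=3$ | $O(n\log n\log\log n)$ | $\Theta(n\log\log n)$, **new** |
| Size, fixed $k\ge4$ | $O(n\log n\cdot\alpha_k(n))$ | $\Theta(n\alpha_k(n))$, **new** |
| Diameter with $O(n)$ shortcuts | $O(\alpha(n)\log^2n)$, planar | $\Theta(\alpha(n))$, **new** |

Theorem 3 is also optimal, since labelled dipaths already require $\Omega(n\log n)$ bits. We do not optimize construction time.

### Method

We use the recursion of Solomon [Sol10], which refines those of [Cha87, AS87, BTS94]. It connects a set of *required* vertices of a tree in $k$ hops as follows.

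1. Cut the tree into pieces of size about $\alpha_{k-2}(n)$.
2. Join each required vertex to the cut vertices bordering its piece. There are $O(1)$ of these on average.
3. Make the cut vertices the required set, prune the tree, and recurse with $k-2$ hops.
4. Recurse inside the pieces with $k$ hops.

Two steps fail in planar digraphs. First, a piece of size $r$ can have about $\sqrt r$ border vertices. Our main structural result, Lemma 7, lets each vertex replace them by $O(1)$ *hubs* taken from a small common set.

Second, pruning is impossible. Preserving reachability among $t$ vertices by a planar digraph can require $\Omega(t^2)$ vertices [KW26]. We therefore keep the whole graph and carry an additive term $\sqrt{nt}$ through the recursion (Proposition 9).

## 2. Preliminaries

Fix $h\ge3$. All input digraphs are $K_h$-minor-free, and hidden constants depend only on $h$. The words *connected*, *component*, *adjacent* and *degree* refer to the underlying simple graph. A dipath may be a single vertex. Logarithms are to base 2.

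We use two published facts.

**(F1)** [Mad67] There is an integer $d=d(h)\geq 1$ such that every $K_h$-minor-free simple graph on $n$ vertices has at most $dn$ edges.

**(F2)** [AST90] Given nonnegative vertex weights on such a graph, one can delete $O(\sqrt n)$ vertices so that each remaining component has at most half the total weight.

The second fact has a standard consequence.

**(F3)** For every real $r\ge1$, one can delete $O(n/\sqrt r)$ vertices so that each remaining component has at most $r$ vertices.

To see this, repeatedly apply (F2) to a component of size $m>r$ and charge $O(1/\sqrt m)$ to each of its vertices. The charges to one vertex are bounded by a geometric series with sum $O(1/\sqrt r)$.

Following [Sol10], let $A_0(s)=2s$ and $\tilde A_0(s)=s^2$. For $j\ge1$ let
$$A_j(0)=1,\quad A_j(s)=A_{j-1}(A_j(s-1)),\qquad \tilde A_j(0)=2,\quad \tilde A_j(s)=\tilde A_{j-1}(\tilde A_j(s-1)).$$
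Define
$$\alpha_{2j}(n)=\min\{s:A_j(s)\ge n\},\qquad \alpha_{2j+1}(n)=\min\{s:\tilde A_j(s)\ge n\},$$
and $\alpha(n)=\min\{j\ge1:A_j(j)\ge n\}$.

We use the following standard properties; see [Sol10, Section 2]. Each $\alpha_k$ is nondecreasing, $\alpha_{k+2}\le\alpha_k$, and $\alpha_{2\alpha(n)+2}(n)\le4$. Also,
$$\alpha_{2j}(x)=1+\alpha_{2j}(\alpha_{2j-2}(x))\qquad(j\ge1,\ x\ge2).\tag{1}$$

## 3. Reachability sets are unions of few suffixes

In this section $T\subseteq V(D)$ is a set of *terminals*.

### 3.1 Hitting large reachability sets by dipaths

**Lemma 4.** For every real $\ell\ge1$ there are at most $7h^2|T|/\ell$ pairwise disjoint dipaths such that, once their vertices are deleted, every vertex reaches at most $\ell$ terminals.

The proof combines Thorup's layering [Tho04] with the cop decomposition [And86, AGG+14]. Its final greedy choice is familiar from arguments about colouring numbers, such as [Bou+25].

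**Proof.** *Step 1: levels.* Let $K$ be a nonempty connected vertex set, and let $Y\subseteq K$ with $|Y|\le h-2$. We construct a *level* function $\lambda:K\to\mathbb N$ and a nonempty connected set $X$ with $Y\subseteq X\subseteq K$ such that:

- **(a)** $|\lambda(x)-\lambda(y)|\le1$ whenever $x\leadsto y$ in $D[K]$.
- **(b)** $X$ is partitioned into dipaths, each contained in one level, with fewer than $h$ dipaths per level.

Work in $D[K]$ and fix $\rho\in K$. Let $U_0$ be the set of vertices reachable from $\rho$. For odd $i$, let $U_i$ be the set of vertices that reach $U_{i-1}$. For even $i>0$, let $U_i$ be the set of vertices reachable from $U_{i-1}$. These sets increase and exhaust $K$. Put $\lambda(x)=\min\{i:x\in U_i\}$. A vertex that reaches $U_i$, or is reachable from $U_i$, lies in $U_{i+1}$. This gives (a).

A vertex of level $i>0$ is joined to $U_{i-1}$ by a dipath, in one direction or the other, all of whose vertices have level $i$ except its end in $U_{i-1}$. A vertex of level 0 is joined to $\rho$ by a dipath in level 0. Hence each $y\in Y$ has an undirected path to $\rho$ that meets every level in at most one dipath.

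Start with $X=\{\rho\}$. For each $y\in Y$ in turn, add the part of its path that precedes the first vertex already in $X$. This gives (b).

*Step 2: a partition.* We partition $V(D)$ into connected sets $X_1,X_2,\dots$, maintaining the following invariant: for every component $K$ of the part not yet assigned, the sets $X_j$ adjacent to $K$ are pairwise adjacent. These sets and $K$ form a clique minor, so there are at most $h-2$ of them.

At step $i$, choose a component $K_i$ of $D-(X_1\cup\dots\cup X_{i-1})$. Let $Y\subseteq K_i$ consist of one neighbour of each earlier set adjacent to $K_i$. Step 1 gives $\lambda_i$ and $X_i$. The set $X_i$ is adjacent to all earlier sets adjacent to $K_i$, so the invariant persists. By (b), we obtain a fixed partition of $V(D)$ into dipaths.

Let
$$J_i=\{i\}\cup\{j<i: X_j\text{ is adjacent to }K_i\}.$$
Then $|J_i|<h$. Also $K_i\subseteq K_j$ for $j\in J_i$, because $K_i\cup X_j$ is connected and avoids $X_1,\dots,X_{j-1}$.

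*Step 3: greedy selection.* A *fan* is a vertex set $F$ that contains more than $\ell$ terminals and has a *root* reaching all of $F$ within $D[F]$. Its *index* is the least $i$ with $F\cap X_i\ne\emptyset$. A fan of index $i$ lies in $K_i$.

While some fan avoids all dipaths selected so far, choose such a fan $F$ of largest index $i$, with root $f$. For each $j\in J_i$, select all dipaths of $X_j$ whose $\lambda_j$-level differs from $\lambda_j(f)$ by at most 3. This selects at most $7h^2$ dipaths.

We claim that they meet every fan $F'$ that intersects $F$ and has index at most $i$. Take $z\in F\cap F'$. Consider a walk with three legs:

- forward in $F$ from $f$ to $z$;
- backward in $F'$ from $z$ to the root of $F'$;
- forward in $F'$ to a vertex of $X_1\cup\dots\cup X_i$.

Stop at the first vertex $w$ of $X_1\cup\dots\cup X_i$ met at or after the end of the first leg. Then $w\in F'$, and all earlier vertices of the walk lie in $K_i$. Thus $w\in X_j$ for some $j\in J_i$, and the stopped walk lies in $K_j$. By (a), $|\lambda_j(w)-\lambda_j(f)|\le3$. So $w$ lies on a selected dipath, proving the claim.

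Any fan chosen later was available when $F$ was chosen, so it has index at most $i$. By the claim, it is disjoint from $F$. Hence there are at most $|T|/\ell$ rounds. At the end, no vertex of the remaining digraph reaches more than $\ell$ terminals, since its reachability set would be a fan. ∎

### 3.2 Making every vertex see few dipaths

The next proof adapts the closure lemma of Drange et al. [Dra+16].

**Lemma 5.** Any family of $z$ disjoint dipaths extends to a family $\mathcal P$ of $O(z)$ dipaths, not necessarily disjoint, with the following property. Let $W$ be the union of their vertex sets. Every vertex $u$ has a subfamily $\mathcal P(u)$ of size $O(1)$ such that, on every dipath from $u$ that meets $W$, the first vertex in $W$ lies on a member of $\mathcal P(u)$.

**Proof.** Maintain disjoint connected *clusters*, initially the $z$ given dipaths, and let $W$ be their union. A vertex $u\notin W$ *sees* a cluster if some dipath from $u$ ends in that cluster and otherwise avoids $W$.

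While some $u\notin W$ sees at least $2d$ clusters, take witnessing dipaths to $2d$ of them and remove their last vertices. Add these dipaths to the family, and make their union a new cluster. This cluster is connected, disjoint from the earlier clusters, and adjacent to at least $2d$ of them.

After $p$ steps, contracting the clusters gives a simple minor with $z+p$ vertices and at least $2dp$ edges. By (F1), $2dp\le d(z+p)$, so $p\le z$. The process therefore stops with at most $(2d+1)z$ dipaths.

For $u\notin W$, let $\mathcal P(u)$ consist of the at most $4d^2$ dipaths forming the clusters that $u$ sees. For $u\in W$, take one dipath containing $u$. ∎

### 3.3 List systems

A *list* is a sequence of *entries* $(c_1,x_1),\dots,(c_p,x_p)$, where the $x_i$ are distinct terminals and the $c_i$ are vertices satisfying
$$c_1\leadsto c_2\leadsto\dots\leadsto c_p,\qquad c_i\leadsto x_i\ \text{ for all }i.$$
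We call $c_i$ the *hub* of its entry. A *pointer* of a vertex $u$ is an entry $(c_i,x_i)$ of a list with $u\leadsto c_i$. It *covers* the terminals $x_i,\dots,x_p$, all of which are reachable from $u$.

A *list system* for $T$ consists of lists and pointers such that, for every vertex $u$, each terminal reachable from $u$ is covered by a pointer of $u$.

**Lemma 6.** Let $q\ge1$ be real and $s\ge0$ an integer. Suppose every vertex reaches at most $q^s$ terminals. Then $T$ has a list system with $O((s+1)q|T|)$ entries in total and $O(s+1)$ pointers per vertex. Every list has length at most $q^s$.

**Proof.** The length bound is automatic, since the first hub of a list reaches all its terminals. We prove the rest by induction on $s$.

For $s=0$, use a one-entry list $(x,x)$ for each terminal $x$. Each vertex points to the terminal it reaches, if there is one.

For $s\ge1$, apply Lemma 4 with $\ell=q^{s-1}$, and then Lemma 5. We obtain a family $\mathcal P$ of $O(|T|/q^{s-1})$ dipaths with union $W$.

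Make one list for each $P\in\mathcal P$. For each terminal $x$ reachable from $P$, it has the entry $(c,x)$, where $c$ is the last vertex of $P$ that reaches $x$. Order the entries by the positions of their hubs on $P$. These lists have at most $|\mathcal P|q^s=O(q|T|)$ entries in total. For each vertex $u$ and each $P\in\mathcal P(u)$, give $u$ a pointer to the first entry of this list whose hub it reaches, if there is one.

In $D-W$, every vertex reaches at most $q^{s-1}$ terminals. Add the list system for $T\setminus W$ in $D-W$ given by induction. The size bounds follow.

Now take a dipath from $u$ to a terminal $x$. If it avoids $W$, then $x$ is covered by induction. Otherwise its first vertex $w$ in $W$ lies on some $P\in\mathcal P(u)$. Since $w\leadsto x$, the list of $P$ has an entry $(c,x)$ with $c$ at or after $w$. Thus $u\leadsto c$, and the pointer of $u$ into this list covers $x$. ∎

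We often take two list systems, one in $D$ and one in its reverse. We write $\mathrm{Out}(u)$ and $\mathrm{In}(u)$ for the hubs of the pointers of $u$ in these systems. Then $u$ reaches every vertex of $\mathrm{Out}(u)$, and every vertex of $\mathrm{In}(u)$ reaches $u$. For each terminal $x$,
$$u\leadsto x\ \Rightarrow\ \exists a\in\mathrm{Out}(u):a\leadsto x,\qquad x\leadsto v\ \Rightarrow\ \exists b\in\mathrm{In}(v):x\leadsto b.\tag{2}$$

## 4. Four or more hops

The following lemma replaces the tree decomposition step of [Sol10].

**Lemma 7.** There is a constant $\kappa\ge1$ with the following property. Let $D$ have at most $n$ vertices and let $r\ge1$. There are sets $B,C\subseteq V(D)$, and sets $\mathrm{Out}(u),\mathrm{In}(u)\subseteq C$ for each vertex $u$, such that:

1. Every component of $D-B$ has at most $r$ vertices.
2. $|C|\le\kappa n r^{-1/4}$ and $|\mathrm{Out}(u)|+|\mathrm{In}(u)|\le\kappa$.
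3. $u$ reaches every vertex of $\mathrm{Out}(u)$, and every vertex of $\mathrm{In}(u)$ reaches $u$.
4. If a dipath from $u$ to $v$ meets $B$, then $a\leadsto b$ for some $a\in\mathrm{Out}(u)$ and $b\in\mathrm{In}(v)$.

**Proof.** Let $B$ consist of the set from (F3) and all vertices of degree greater than $r$. By (F1), $|B|=O(n/\sqrt r)$.

Let $D^+$ be $D$ without the arcs whose tails lie in $B$. In $D^+$, a vertex of $B$ reaches only itself. Any other vertex reaches only those vertices of $B$ that are adjacent to its component of $D-B$, and there are at most $r^2$ of these.

Apply Lemma 6 to $D^+$ with $T=B$, $q=r^{1/4}$ and $s=8$. The system has $O(nr^{-1/4})$ entries and $O(1)$ pointers per vertex. It defines the sets $\mathrm{Out}(u)$. The same construction in the reverse of $D$ defines the sets $\mathrm{In}(u)$. Let $C$ be the set of all hubs. Properties 1–3 hold.

For property 4, let $x$ and $y$ be the first and last vertices of $B$ on the dipath. Then $u\leadsto x$ in $D^+$, so some $a\in\mathrm{Out}(u)$ reaches $x$. Symmetrically, $y$ reaches some $b\in\mathrm{In}(v)$. Thus $a\leadsto x\leadsto y\leadsto b$. ∎

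For $R\subseteq V(D)$, a *$(k,R)$-spanner* is a set of shortcuts containing a $u$–$v$ dipath with at most $k$ arcs whenever $u,v\in R$ and $u\leadsto v$. Intermediate vertices need not lie in $R$.

**Lemma 8.** If all components of $D$ have at most $N$ vertices, where $N\ge2$, then $D$ has a $(2,R)$-spanner of size $O(|R|\log^2N)$.

**Proof.** Apply Lemma 6 with $T=R$, $q=2$ and $s=\lceil\log N\rceil$. Put a balanced binary search tree on the positions of each list, and regard each position as its own ancestor. Add the following shortcuts.

- For each pointer of $u\in R$ at position $i$, add $(u,c_p)$ for all ancestors $p\ge i$ of $i$.
- For each position $i'$, add $(c_p,x_{i'})$ for all ancestors $p\le i'$ of $i'$.

There are $O(s^2|R|)$ of them. If a pointer of $u$ at position $i$ covers $v=x_{i'}$, the lowest common ancestor $p$ of $i$ and $i'$ satisfies $i\le p\le i'$. So both $(u,c_p)$ and $(c_p,v)$ were added. ∎

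Put $\beta_1(N)=\alpha_2(N)^2$, and $\beta_j(N)=\alpha_{2j}(N)$ for $j\ge2$.

**Proposition 9.** There is a constant $\Gamma=\Gamma(h)$ such that the following holds for all $j\ge1$. Let $D$ have at most $n$ vertices, and let its components have at most $N$ vertices, where $N\ge2$ is an integer. For every set $R$ of $t$ vertices, $D$ has a $(2j,R)$-spanner of size at most
$$\Gamma\big(t\,\beta_j(N)+\sqrt{nt}\big).$$

**Proof.** We use induction on $j$. Lemma 8 gives the case $j=1$ if $\Gamma$ is large enough. Let $j\ge2$, and assume $t\ge1$.

*Piece sizes.* Fix a constant $M_0\ge(56\kappa)^8$, independent of $j$ and $\Gamma$, such that $\lceil\log x\rceil^{16}\le x^{1/16}$ for all $x\ge M_0$. Put
$$M=\lceil M_0(n/t)^4\rceil,\qquad r_0=N,\qquad r_{i}=\max\{M,\ \alpha_{2j-2}(r_{i-1})^{16}\}.$$
Stop at the first index $m\ge0$ with $r_m\le M$.

Since $\alpha_{2j-2}\le\alpha_2$, we have $r_i\le r_{i-1}^{1/16}\le r_{i-1}/2$ for $1\le i<m$. Hence $m$ is finite, and
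$$\sum_{i=1}^m r_i^{-1/8}\le M^{-1/8}\Big(1+\sum_{p\ge0}2^{-p/8}\Big)\le14M^{-1/8}.\tag{3}$$

If $i+2<m$, then $r_{i+2}\le r_{i+1}^{1/16}=\alpha_{2j-2}(r_i)$. By (1), this gives $\alpha_{2j}(r_{i+2})\le\alpha_{2j}(r_i)-1$. Since every $\alpha_{2j}(r_i)$ is at least 1,
$$m\le2\alpha_{2j}(N).\tag{4}$$

*Construction.* Let $D_0=D$. For $i=1,\dots,m$, apply Lemma 7 to $D_{i-1}$ with parameter $r_i$. This gives $B_i$, $C_i$, $\mathrm{Out}_i$ and $\mathrm{In}_i$. Put $D_i=D_{i-1}-B_i$, so that the components of $D_i$ have at most $r_i$ vertices. Take the union of:

- **(i)** for each $i$ and each $u\in R\cap V(D_{i-1})$, the shortcuts from $u$ to $\mathrm{Out}_i(u)$ and from $\mathrm{In}_i(u)$ to $u$;
- **(ii)** for each $i$, a $(2j-2,C_i)$-spanner of $D_{i-1}$, given by induction;
- **(iii)** a $(2,R\cap V(D_m))$-spanner of $D_m$, given by Lemma 8.

*Number of hops.* Take a dipath from $u\in R$ to $v\in R$. If it lies in $D_m$, use (iii). Otherwise let $i$ be least such that it meets $B_i$. The dipath lies in $D_{i-1}$, so some $a\in\mathrm{Out}_i(u)$ reaches some $b\in\mathrm{In}_i(v)$ in $D_{i-1}$. Then (i) and (ii) connect $u$ to $v$ in at most $1+(2j-2)+1$ hops.

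*Size.* By (4), part (i) has at most $2\kappa t\,\alpha_{2j}(N)$ arcs.

For part (ii), note that $\beta_{j-1}(r_{i-1})\le\alpha_{2j-2}(r_{i-1})^2\le r_i^{1/8}$. The $i$th spanner therefore has size at most
$$\Gamma\big(|C_i|\,r_i^{1/8}+\sqrt{n|C_i|}\big)\le2\Gamma\kappa\, n\,r_i^{-1/8}.$$
By (3), the total size of part (ii) is at most
$$28\Gamma\kappa\, nM^{-1/8}\le28\Gamma\kappa M_0^{-1/8}\sqrt{nt}\le\tfrac12\Gamma\sqrt{nt}.$$

Part (iii) has size $O(t\log^2M)$. This is at most $\Gamma_1t\sqrt{n/t}=\Gamma_1\sqrt{nt}$ for a constant $\Gamma_1$ independent of $j$ and $\Gamma$.

The induction closes provided that also $\Gamma\ge\max\{2\kappa,2\Gamma_1\}$. ∎

**Proof of Theorem 1 for $k\ge4$.** For even $k$, apply Proposition 9 with $t=N=n$.

For $k=2j+1$ with $j\ge2$, use the $2j$-TC-spanner. It suffices to show that $\alpha_{2j}(n)\le2\alpha_{2j+1}(n)+2$. This follows from
$$\tilde A_j(s)\le A_j(2s+2)\qquad(j\ge2),$$
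which we prove by induction on $j$ and then on $s$.

For $s=0$ it reads $2\le4$. For $s\ge1$, put $x=A_j(2s)\ge4$. Then
$$\tilde A_j(s)\le\tilde A_{j-1}(x)\le A_{j-1}(A_{j-1}(x))=A_j(2s+2).$$
For $j=2$, the middle step is the identity $\tilde A_1(x)=2^{2^x}$. For $j>2$, it follows from the induction hypothesis and $2x+2\le2^x\le A_{j-1}(x)$. ∎

**Proof of Theorem 2.** Let $B$ be the set from (F3) for a parameter $r$, so that $t=|B|=O(n/\sqrt r)$. Proposition 9 gives a $(2\alpha(n)+2,B)$-spanner of size at most $\Gamma(4t+\sqrt{nt})$. This is at most $\varepsilon n$ for a large enough constant $r=r(h,\varepsilon)$.

A dipath avoiding $B$ has fewer than $r$ arcs. Any other dipath has at most $r$ arcs before its first vertex in $B$ and at most $r$ after its last. Replace the part in between by a path in the spanner. The diameter is then at most $2\alpha(n)+2+2r$. ∎

## 5. Three hops

In a tree, three hops are obtained by joining all pairs of cut vertices. Joining all pairs of hubs would be too expensive here, so we use the order within the lists.

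**Lemma 10.** Let $D$ have $n$ vertices and let $|T|=t$. There is a set of $O(n+t^{25/13})$ shortcuts that connects $u$ to $v$ in at most three hops whenever $u\leadsto x\leadsto v$ for some $x\in T$.

**Proof.** Assume $t\ge1$. Put $q=t^{1/13}$, $s=13$ and $g=\lceil q^3\rceil$. Apply Lemma 6 to $T$ in $D$ and in its reverse. The two systems have $O(qt)$ entries. Call a terminal *heavy* if it occurs in more than $g$ of these entries, and *light* otherwise.

*Heavy terminals.* There are $O(qt/g)$ of them. Build two further list systems for this set, with the same $q$ and $s$. These have $O(q^2t/g)=O(t/q)$ hubs. For these two systems, add the shortcuts from each $u$ to $\mathrm{Out}(u)$, those from $\mathrm{In}(u)$ to $u$, and all shortcuts between hubs. This costs $O(n+t^2/q^2)$. By (2), it handles every heavy $x$.

*Light terminals.* In each list of the original two systems, *mark* the entries at positions $g,2g,\dots$. Call an entry *near* $x$ if $x$ occurs in it or in one of the next $g-1$ entries of its list. There are $O(qt/g)$ marked entries, and at most $g^2$ entries are near a given light terminal. Add the following shortcuts.

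1. For each pointer of each vertex $u$, link $u$ to the hub of that entry and to the hub of the first marked entry at or after it, if there is one. Direct the links away from $u$ in the forward system and towards $u$ in the reverse system. This costs $O(n)$.
2. Add all shortcuts, in either direction, between the hub of a marked entry and any other hub. This costs $O(q^2t^2/g)=O(t^2/q)$.
3. For each light $x$, add all shortcuts between hubs of entries near $x$. This costs $O(tg^4)=O(tq^{12})$.

The total is $O(n+t^{25/13})$.

Suppose $u\leadsto x\leadsto v$ with $x$ light. Some pointer of $u$ covers $x$. Either it is near $x$, or a marked entry lies between it and the entry of $x$. In both cases $u$ is linked to a hub $a\leadsto x$ whose entry is marked or near $x$. Symmetrically, some hub $b$ with $x\leadsto b$, whose entry is marked or near $x$, is linked to $v$. The shortcut $(a,b)$ was added in item 2 or 3. ∎

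**Proof of Theorem 1 for $k=3$.** Proceed in rounds. In each current component with $m\ge2$ vertices, apply (F3) with $r=m^{24/25}$. This gives a set $T$ of size $O(m^{13/25})$. Add the $O(m)$ shortcuts that Lemma 10 provides for this component and $T$. Then delete $T$.

Each round costs $O(n)$. After $i$ rounds, components have at most $n^{(24/25)^i}$ vertices, so only singletons remain after $O(\log\log n)$ rounds. Every nontrivial dipath is handled in the first round that deletes one of its vertices. ∎

## 6. The reachability oracle

We now prove Theorem 3. As in Section 4, most vertices use a constant number of hubs, and only the hubs store a larger structure. Queries involving isolated vertices are trivial, so we ignore those vertices.

### 6.1 A separator tree

We use a standard recursive division of the edges of the underlying graph, in the style of [Fre87].

Let $X$ be a set of at least two edges. In the graph formed by $X$, weight each vertex by its degree. Apply (F2), and apply it again to the at most three components of weight greater than $|X|/2$. This deletes $O(\sqrt{|X|})$ vertices, and each remaining component touches at most $|X|/2$ edges.

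Group the edges by the component they touch. An edge with both ends deleted forms its own group. Collecting groups until they contain at least $|X|/4$ edges splits $X$ into two parts, each of size at most $3|X|/4$. The set $S_X$ of vertices incident with both parts has size $O(\sqrt{|X|})$.

Starting from the whole edge set and recursing, we get a binary tree of depth $O(\log n)$. Its $O(n)$ nodes are edge sets, and its leaves are single edges. For a leaf $X$, let $S_X$ consist of both ends of the edge. Let $\partial X$ be the set of vertices incident with an edge in $X$ and an edge outside $X$. Put $T_X=S_X\cup\partial X$.

**Lemma 11.** For fixed $0\le\gamma<1/2$ and all $r\ge1$,
$$\sum_{X:\,|X|\ge r}|T_X|^{1+\gamma}=O(n\,r^{\gamma-1/2}).$$

**Proof.** Charging $O(1/\sqrt{|X|})$ to each edge of $X$ gives $\sum_{|X|\ge r}|S_X|=O(n/\sqrt r)$.

The nodes with $r\le|X|<4r/3$ are pairwise incomparable in the tree. Suppose a vertex $v$ lies in $\partial X$ for $p\ge1$ of them. Then $v\in S_Z$ for at least $\max\{1,p-1\}\ge p/2$ of their ancestors $Z$. Indeed, for $p\ge2$ take their $p-1$ distinct pairwise lowest common ancestors. For $p=1$ take the lowest common ancestor of $X$ and an edge at $v$ outside $X$.

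So these nodes satisfy $\sum|T_X|=O(n/\sqrt r)$. As $|T_X|\le2|X|$, they contribute $O(nr^{\gamma-1/2})$ to the sum in the lemma. Now sum over the thresholds $r(4/3)^i$ for $i\ge0$. ∎

Assign to each vertex $u$ an incident edge $e(u)$. Let $L(u,v)$ be the lowest node containing both $e(u)$ and $e(v)$.

**Lemma 12.** If a node $X$ satisfies $e(u)\in X\subseteq L(u,v)$, then every path between $u$ and $v$ meets $T_X$.

**Proof.** Consider the sequence consisting of $e(u)$, the edges of the path, and $e(v)$. Consecutive edges share a vertex of the path.

If $X\ne L(u,v)$, then $e(v)\notin X$, so the sequence leaves $X$ at a vertex of $\partial X$. If $X=L(u,v)$ is not a leaf, the sequence leaves the child $X'$ containing $e(u)$ at a vertex of $\partial X'\subseteq T_X$. If $X$ is a leaf, then $u\in T_X$. ∎

### 6.2 Data stored at a node

For each node $X$, apply Lemma 6 to $T_X$ in the whole digraph $D$ and in its reverse, with $s=5$ and $q=|T_X|^{1/5}$. If $T_X$ is empty, use empty systems. We obtain a set $C_X$ of $O(|T_X|^{6/5})$ hubs, and sets $\mathrm{Out}_X(u),\mathrm{In}_X(u)\subseteq C_X$ of constant size.

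Number the vertices of $C_X$. The *$X$-label* of $u$ consists of the numbers of the vertices in $\mathrm{Out}_X(u)$ and $\mathrm{In}_X(u)$. It has $O(\log(|X|+1))$ bits.

At $X$ we store a table that decides reachability in $D$ between vertices of $C_X$. To build it, apply Lemma 6 once more, with terminal set $C_X$, $s=5$ and $q=|C_X|^{1/5}$. Store:

- the pointers of the vertices of $C_X$;
- a linear-space, constant-time static dictionary [FKS84] that maps a pair (list, terminal) to the position of that terminal in the list, if it occurs there.

For $a,b\in C_X$, we have $a\leadsto b$ exactly when a pointer of $a$ covers $b$. This takes $O(1)$ lookups.

The table uses $O(1+|C_X|^{6/5})=O(1+|T_X|^{36/25})$ words. By Lemma 11 with $\gamma=11/25$ and $r=1$, all tables together use $O(n)$ words. We also store the depths of the nodes and a linear-space, constant-time structure for lowest common ancestors [HT84].

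### 6.3 Data stored at a vertex

Call a node *large* if $|X|\ge\log^4n$, and *small* otherwise. Call a vertex *special* if it belongs to $C_X$ for some large $X$. By Lemma 11 with $\gamma=1/5$, there are $O(n/\log^{6/5}n)$ special vertices.

Each vertex $u$ stores $e(u)$ and the following data.

1. Its $X$-labels for all small nodes $X\ni e(u)$. These are $O(\log\log n)$ fixed-width fields of $O(\log\log n)$ bits each, so they fit in $O(1)$ words.
2. The names of the vertices in $\mathrm{Out}_{Y(u)}(u)$ and $\mathrm{In}_{Y(u)}(u)$, where $Y(u)$ is the lowest large node containing $e(u)$, if there is one.
3. If $u$ is special, its $X$-labels for all $O(\log n)$ nodes $X\ni e(u)$.

This takes $O(n)$ words in total. Labels are indexed by the distance from $X$ to the leaf $e(u)$, so each can be read in constant time.

### 6.4 Queries

To decide whether $u\leadsto v$, compute $X=L(u,v)$.

*Case 1: $X$ is small, or both vertices are special.* Both $X$-labels are stored. By Lemma 12 and (2), $u\leadsto v$ exactly when $a\leadsto b$ for some $a\in\mathrm{Out}_X(u)$ and $b\in\mathrm{In}_X(v)$. Test these $O(1)$ pairs in the table of $X$.

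*Case 2: $X$ is large and $u$ is not special.* Then $e(u)\in Y(u)\subseteq X$. By Lemma 12 and (2), $u\leadsto v$ exactly when $a\leadsto v$ for some $a\in\mathrm{Out}_{Y(u)}(u)$. Make these $O(1)$ queries recursively.

*Case 3: $X$ is large, $u$ is special and $v$ is not.* Symmetrically, query $(u,b)$ for each $b\in\mathrm{In}_{Y(v)}(v)$.

Each recursive call replaces a non-special endpoint by a special one. The recursion therefore has depth at most two, and a query takes $O(1)$ time. This proves Theorem 3. ∎

## References

- **[AGG+14]** I. Abraham, C. Gavoille, A. Gupta, O. Neiman, K. Talwar. Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs. STOC 2014.
- **[And86]** T. Andreae. On a pursuit game played on graphs for which a minor is excluded. *J. Combin. Theory B* 41, 1986.
- **[AS87]** N. Alon, B. Schieber. Optimal preprocessing for answering on-line product queries. Technical report, Tel Aviv University, 1987.
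- **[AST90]** N. Alon, P. Seymour, R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.* 3, 1990.
- **[BBG+14]** P. Berman, A. Bhattacharyya, E. Grigorescu, S. Raskhodnikova, D. Woodruff, G. Yaroslavtsev. Steiner transitive-closure spanners of low-dimensional posets. *Combinatorica* 34, 2014.
- **[BGJRW12]** A. Bhattacharyya, E. Grigorescu, K. Jung, S. Raskhodnikova, D. Woodruff. Transitive-closure spanners. *SIAM J. Comput.* 41, 2012. arXiv:0808.1787.
- **[Bou+25]** N. Bousquet et al. Shallow brambles. 2025.
- **[BTS94]** H. Bodlaender, G. Tel, N. Santoro. Trade-offs in non-reversing diameter. *Nordic J. Comput.* 1, 1994.
- **[Cha87]** B. Chazelle. Computing on a free tree via complexity-preserving mappings. *Algorithmica* 2, 1987.
- **[Dra+16]** P. G. Drange et al. Kernelization and sparseness: the case of dominating set. STACS 2016.
- **[FKS84]** M. Fredman, J. Komlós, E. Szemerédi. Storing a sparse table with $O(1)$ worst case access time. *J. ACM* 31, 1984.
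- **[Fre87]** G. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. *SIAM J. Comput.* 16, 1987.
- **[Hes03]** W. Hesse. Directed graphs requiring large numbers of shortcuts. SODA 2003.
- **[HRT15]** J. Holm, E. Rotenberg, M. Thorup. Planar reachability in linear space and constant time. FOCS 2015. arXiv:1411.5867.
- **[HT84]** D. Harel, R. Tarjan. Fast algorithms for finding nearest common ancestors. *SIAM J. Comput.* 13, 1984.
- **[KW26]** A. Karczmarz, M. Włodarczyk. Breaking two barriers for dynamic planar reachability. arXiv:2610.13473, 2026.
- **[KZ25]** A. Karczmarz, D. W. Zheng. Subquadratic algorithms in minor-free digraphs: (weighted) distance oracles, decremental reachability, and more. SODA 2025. arXiv:2410.12003.
- **[Mad67]** W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174, 1967.
- **[Sol10]** S. Solomon. An optimal-time construction of Euclidean sparse spanners with tiny diameter. arXiv:1005.4155, 2010.
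- **[Tho95]** M. Thorup. Shortcutting planar digraphs. *Combin. Probab. Comput.* 4, 1995.
- **[Tho04]** M. Thorup. Compact oracles for reachability and approximate distances in planar digraphs. *J. ACM* 51, 2004.
- **[Yao82]** A. C. Yao. Space-time tradeoff for answering range queries. STOC 1982.
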